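\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\begin{document}
\title{Limits of quark-lepton universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely the Yukawa matrices of all quarks and leptons, including the
Majorana matrix of the right-handed neutrinos, can follow one singular matrix. Relative
perturbations $\eps\approx0.25$ of its elements were known to suffice. For a universal
matrix of rank one we prove that the minimum is exactly
$[(m_e^2+m_\mu^2)/(m_e^2+m_\mu^2+m_\tau^2)]^{1/2}=0.0588$. Explicit matrices reach this
value and reproduce all masses, mixing angles and CP phases. For an unrestricted universal
matrix the minimum lies between $0.0275$ and $0.031$. With a normal neutrino mass hierarchy
the rank-one optimum is compatible with equal up quark and neutrino Yukawa matrices and with
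screening in the double seesaw.
\end{abstract}

\section{Introduction}

Very different spectra and mixings can come from almost equal mass matrices, provided that
these matrices are close to rank one. On this basis Smirnov \cite{talk} argued that the data
allow an approximate quark-lepton universality. The quantitative support came from
\cite{dors}, where the elements of a hierarchical singular matrix were perturbed by about
$25\%$. Screening of the Dirac structure \cite{scre} was presented in \cite{talk} as a second
way to the same goal.

Related schemes use perturbations of similar size. The fit in \cite{josh} has perturbations
up to $0.3$. In the extended democracy of \cite{akh} (see also \cite{derm}) one diagonal
element changes by $9m_\mu/2m_\tau\approx0.26$. Off-diagonal perturbations of the democratic
matrix \cite{off} are more economical: a common shift of the 1-3 and 2-3 elements by
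$9m_\mu/4m_\tau\approx0.13$ generates the muon mass. Pure phase perturbations have also been
explored \cite{usy}. These works study particular textures. To our knowledge the best
possible accuracy has not been found.

We address two questions:
\begin{itemize}
\item how exact can the universality be, and which observables limit it?
\item can singular matrices and screening operate together at this accuracy?
\end{itemize}

\section{Results and assumptions}

\subsection{Framework}

Following \cite{talk,dors} we write
\be
(Y_f)_{ij}=y_f\,(Y_0)_{ij}\,(1+\eps^f_{ij}),\qquad |\eps^f_{ij}|\le\eps,\qquad f=u,d,e,D,M.
\label{ans}
\ee
Here $Y_D$ and $Y_M$ are the Dirac and the right-handed (RH) Majorana neutrino matrices, so
that $m_\nu\propto Y_DY_M^{-1}Y_D^T$. The perturbations are complex. The factors $y_f$ are
free and fix the overall mass scale of each sector; we omit them below. Let $\eps_{min}$ be
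the smallest $\eps$ for which (\ref{ans}) reproduces all masses and both mixing matrices.

We put $r=m_\mu/m_\tau$. Similarly $r_e,r_s,r_d,r_c,r_u$ denote masses divided by the third
generation mass of the same charge. Up to rephasing, any CKM matrix can be written as \cite{fx}
\be
V=R_{12}^T(\theta_u)\,{\rm diag}(e^{i\chi},1,1)\,R_{23}(\vartheta)\,R_{12}(\theta_d),
\label{fx}
\ee
where $\tan\theta_u=|V_{ub}/V_{cb}|$, $\tan\theta_d=|V_{td}/V_{ts}|$ and
$\cos\vartheta=|V_{tb}|$. Our reference values follow from the parameters at $M_Z$ given in
\cite{data}:
\be
\begin{array}{lll}
r=0.058870, & r_s=0.01877, & r_c=3.68\cdot10^{-3},\\
r_e=2.795\cdot10^{-4}, & r_d=9.45\cdot10^{-4}, & r_u=7.3\cdot10^{-6},\\
\sin\vartheta=0.04209, & \sin\theta_d=0.204, & \sin\theta_u=0.088.
\end{array}
\label{ref}
\ee
The phase $\chi$ is arbitrary. In results 1--3 below the lepton mixing matrix, with its three
phases, and the three non-zero neutrino masses are arbitrary too.

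\subsection{Summary of results}

1). {\it Rank-one universality.} The minimum over all $Y_0$ of rank one equals
\be
\eps_{min}=\eps_*\equiv\sqrt{\frac{m_e^2+m_\mu^2}{m_e^2+m_\mu^2+m_\tau^2}}\,,
\label{main}
\ee
that is, $0.0588$ for the values (\ref{ref}). It is attained by symmetric matrices. The
equality (\ref{main}) holds in the whole region
\be
\begin{array}{llll}
0.04\le r\le0.06,& r_e\le0.005\,r,& r_s\le0.4\,r,& r_d\le0.02\,r,\\
r_c\le0.07\,r,& r_u\le0.001\,r,& \sin\vartheta\le0.9\,r,&\\
\sin\theta_d\le0.215,& \sin\theta_u\le0.1.&&
\end{array}
\label{win}
\ee

2). {\it Hierarchical ansatz.} For the matrix of \cite{talk,dors}, $Y_0=aa^T$ with
$a\propto(\lambda^2,\lambda,1)$, table~\ref{tab} fixes $\eps_{min}$ within $2\%$ at four
values of $\lambda$. In particular,
\be
0.1765<\eps_{min}<0.1794\qquad(\lambda=0.26).
\ee
Every $\lambda\le0.3$ requires $\eps>0.146$.

3). {\it General universality.} If $Y_0$ is unrestricted, then
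\be
0.0275<\eps_{min}<0.031.
\label{gen}
\ee
The upper bound is obtained with a singular $Y_0$ of rank two and non-symmetric quark matrices.

4). {\it Screening.} For the values (\ref{ref}) the optimum (\ref{main}) can be reached with
$Y_D=Y_u$ and exact screening, provided that the neutrino parameters satisfy (\ref{cond}).
This includes the normal ordering with sufficiently small $m_1$ and realistic mixing angles.

\subsection{Uncertainties and conventions}

All matrices are taken at one scale, and the seesaw formula is used at tree level. Running to
the unification scale changes the input. This is why result 1 is proved in the region
(\ref{win}), which allows $r_s/r$, $r_d/r$ and $\sin\vartheta/r$ to exceed their reference
values by $24\%$. The numbers in results 2--4 refer to (\ref{ref}).

As in \cite{talk}, every element in (\ref{ans}) may be perturbed. The earlier fits quoted in
sec.~1 leave some element unperturbed, e.g.\ $\eps_{33}=0$ in \cite{dors}, and a change of
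$y_f$ can roughly halve such figures. Conversely, division by $1+\eps_{33}$ brings our
solutions to the convention of \cite{dors} with perturbations at most $2\eps/(1-\eps)$. This
gives $0.125$ for result 1 and $0.064$ for result 3. Our lower bounds hold in both conventions.

\section{Lower bounds}

We denote by $\sigma_1\ge\sigma_2\ge\sigma_3$ the singular values of a matrix, by
$\|\cdot\|_F$ the Frobenius norm and by $\|\cdot\|$ the operator or Euclidean norm.

\subsection{Bounds from the spectra}

Let us define the angle between two matrices by
$\cos\angle(Y,Y')=|{\rm tr}\,Y^\dagger Y'|/(\|Y\|_F\|Y'\|_F)$. This is the usual angle between
complex lines, so it obeys the triangle inequality. Eq.~(\ref{ans}) gives
$\|Y_f-Y_0\|_F\le\eps\|Y_0\|_F$, and therefore
\be
\sin\angle(Y_f,Y_0)\le\eps .
\label{ang}
\ee
The maximum of $|\xi^\dagger Y\zeta|$ over unit vectors is $\sigma_1$. Hence the smallest
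angle $\Theta(Y)$ between $Y$ and a matrix of rank one satisfies
$\cos\Theta=\sigma_1/\|Y\|_F$. (This is the classical low rank approximation, applied to
fermion masses in \cite{hol}.) For charged leptons $\sin\Theta(Y_e)=\eps_*$. So
$\eps\ge\eps_*$ whenever $Y_0$ has rank one.

For any $Y_0$, the triangle inequality and (\ref{ang}) give
\be
2\arcsin\eps\ge\Theta(Y_e)-\Theta(Y_u)=0.05880-0.00368 ,
\ee
which is the lower bound in (\ref{gen}).

\subsection{The price of hierarchy}

Let $Y_0=aa^T$, where $a$ is a unit vector with positive components. We define
\be
p=a_3^2,\qquad q=1-p,\qquad k=4pq .
\ee
For $p\ge1/2$ and $\eps\le1/3$ we will show that
\begin{eqnarray}
r&\le&\frac{k\eps}{[1-(1-k)\eps]^2}\qquad{\rm if}~k\le2/5,\label{lb1}\\
r&\le&\frac{k\eps+\eps^2/2}{1-(1-k^2)\eps^2}\qquad{\rm for~all}~k.\label{lb2}
\end{eqnarray}
The matrix $Y=Y_e$ need not be symmetric here.

(i) Let $\zeta$ be a complex unit vector orthogonal to $a$. Then $\sum_ia_i|\zeta_i|=v^T\zeta$,
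where $v$ differs from $a$ only by the phases of its components. Since $|a^Tv|\ge p-q$, the
part of $v$ orthogonal to $a$ has length at most $\sqrt{1-(p-q)^2}=\sqrt k$. Thus
$\sum_ia_i|\zeta_i|\le\sqrt k$.

(ii) Write $Y=aa^T+\Delta$ with $|\Delta_{ij}|\le\eps a_ia_j$. Put $\delta=|a^T\Delta a|\le\eps$
and $T=1/(1-\delta)$, so that $\sigma_1\ge|a^TYa|\ge1/T$. The matrix
\be
S=Y-\frac{Yaa^TY}{a^TYa}
\ee
differs from $Y$ by a matrix of rank one, and $Sa=0$, $a^TS=0$. Therefore
$\sigma_2\le\|S\|=|\xi^\dagger S\zeta|$ for some unit vectors $\xi,\zeta$ orthogonal to $a$.
It follows that
\be
r\le bT+yT^2,\qquad b=|\xi^\dagger\Delta\zeta|,\qquad
y=\frac12\left(|\xi^\dagger\Delta a|^2+|a^T\Delta\zeta|^2\right).
\label{by}
\ee

(iii) By (i), both $\|\Delta\zeta\|$ and $\|\xi^\dagger\Delta\|$ are at most $\eps\sqrt k$.
Also $\|\Delta\|_F\le\eps$. Using (i) once more and Bessel's inequality we get
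\be
b\le k\eps,\qquad b^2+y\le k\eps^2,\qquad \delta^2+2y+b^2\le\eps^2 .
\label{three}
\ee
Since $k\eps T\le1/2$, the function $bT-b^2T^2$ increases up to $b=k\eps$. So (\ref{by})
implies $r\le k\eps T+(y+b^2-k^2\eps^2)T^2$. With (\ref{three}) and $\delta T=T-1$ we conclude
that $r$ does not exceed either of
\begin{eqnarray}
F_1(T)&=&k\eps T+k(1-k)\eps^2T^2,\nonumber\\
F_2(T)&=&k\eps T+\frac12(1-k^2)\eps^2T^2-\frac12(T-1)^2 .
\end{eqnarray}

(iv) The quadratic $F_2$ is concave, and its maximum is the right side of (\ref{lb2}). At
$T_0=1/[1-(1-k)\eps]$ both functions equal the right side of (\ref{lb1}). The function $F_1$
increases, whereas $F_2'(T_0)=\eps T_0[2k-1+(1-k)\eps]\le0$ for $k\le2/5$. Using $F_1$ for
$T\le T_0$ and $F_2$ for $T\ge T_0$ we obtain (\ref{lb1}).

Both bounds increase with $\eps$ and give the first three lower limits in table~\ref{tab}.
The bound (\ref{lb1}) also increases with $k$, so the limit found at $\lambda=0.3$ applies to
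all smaller $\lambda$.

\section{Leptons and quarks at the limit}

Let us complete $a$ to a real orthonormal basis $(w,n,a)$:
\be
w=\frac{1}{\sqrt q}(a_2,-a_1,0),\qquad n=(Na_1,Na_2,-a_3/N),\qquad N=\sqrt{p/q}.
\ee
For any vector $x$ we write $\hat x_i=x_i/a_i$. A term $xx'^T$ added to $aa^T$ then
contributes $\hat x_i\hat x'_j$ to $\eps_{ij}$. We have $\hat n=(N,N,-1/N)$, and
\be
|\hat x_i|^2\le a_i^{-2}-1\qquad{\rm for~any~unit}~x\perp a .
\label{hat}
\ee

\subsection{Charged leptons}

Let $\rho=m_e/\sqrt{m_e^2+m_\mu^2}$ and $\gamma=\sqrt{1-\eps_*^2}$. We choose $Y_0=aa^T$ with
\be
a\propto\left(1,\,1,\,\sqrt{2(1-\rho^2)}\right).
\label{opt}
\ee
Then $N^2=1-\rho^2$ and $\hat w=\sqrt{1+N^2}\,(1,-1,0)$. The matrix
\be
Y_e=\gamma^2aa^T+\eps_*\gamma\left(Ne^{i\alpha}nn^T+\rho\,e^{i\beta}ww^T\right)
\label{ye}
\ee
has singular values in the ratio $1:r:r_e$ for any $\alpha$ and $\beta$. Its perturbations are
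$\eps_{ij}=\eps_*Z_{ij}$, where
\be
\begin{array}{ll}
Z_{33}=-\eps_*+\gamma e^{i\alpha}/N,\quad & Z_{13}=Z_{23}=-\eps_*-\gamma Ne^{i\alpha},\\[2pt]
Z_{11}=Z_{22}=z+z', & Z_{12}=z-z',\\[2pt]
z=-\eps_*+\gamma N^3e^{i\alpha}, & z'=\gamma\rho(1+N^2)e^{i\beta}.
\end{array}
\ee
We take $\cos\alpha=\rho^2/2r$, which is equivalent to $2\eps_*N\cos\alpha=\gamma\rho^2$, and
$\beta=\arg z+\pi/2$. Then
\begin{eqnarray}
|Z_{33}|^2&=&\eps_*^2+\gamma^2(1-\rho^2)/N^2=1,\nonumber\\
|Z_{13}|^2&=&\eps_*^2+\gamma^2(N^2+\rho^2)=1,\\
|z\pm z'|^2&=&\eps_*^2+\gamma^2[N^6+\rho^2(1+N^2+N^4)]=1.\nonumber
\end{eqnarray}
So all nine perturbations have modulus exactly $\eps_*$. It remains to show that the other
four matrices need less.

\subsection{Quarks}

For any $a$, let us introduce two orthonormal pairs in the plane orthogonal to $a$:
\be
\begin{array}{ll}
d=\cos\theta_d\,w+\sin\theta_d\,n, & s=\cos\theta_d\,n-\sin\theta_d\,w,\\
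u=e^{i\psi}\cos\theta_u\,w+\sin\theta_u\,n,\quad & c=\cos\theta_u\,n-e^{i\psi}\sin\theta_u\,w .
\end{array}
\label{vec}
\ee
As in pure phase schemes \cite{usy}, we generate the mixing of the third generation by a phase
matrix, $P(\phi)={\rm diag}(e^{i\phi},e^{i\phi},e^{-i\phi})$:
\be
\begin{array}{l}
Y_d=C\,P(\phi_d)\,(aa^T+r_s\,ss^T+r_d\,dd^T)\,P(\phi_d),\\[2pt]
Y_u=P(-\phi_u)\,(aa^T+r_c\,cc^T+r_u\,uu^T)\,P(-\phi_u),
\end{array}
\label{yq}
\ee
with $C>0$ and $\phi_u,\phi_d\ge0$. The mass ratios are exact by construction.

The mixing matrix is $V=(u,c,a)^\dagger P(\phi)(d,s,a)$ with $\phi=\phi_u+\phi_d$. In the basis
$(w,n,a)$
\be
P(\phi)=\left(\begin{array}{ccc}e^{i\phi}&0&0\\0&A^*&iB\\0&iB&A\end{array}\right),\qquad
\begin{array}{l}A=\cos\phi+i(q-p)\sin\phi,\\ B=\sqrt k\,\sin\phi.\end{array}
\label{P}
\ee
We fix $\phi$ by $\sqrt k\sin\phi=\sin\vartheta$. Then (\ref{P}) equals $R_{23}(\vartheta)$ up
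to diagonal phase matrices on both sides. After rephasing the quarks only one phase, acting on
$w$, survives. Thus $V$ has the form (\ref{fx}), and $\psi$ can be chosen to give any $\chi$.

Let us now bound the perturbations. Define the real quantities
\be
E_{ij}=r_s\hat s_i\hat s_j+r_d\hat d_i\hat d_j,\qquad h_{ij}=C(1+E_{ij})-1,
\ee
and let $g$ be an upper bound on all $|r_c\hat c_i\hat c_j+r_u\hat u_i\hat u_j|$. The phase
matrices leave the 1-3 and 2-3 elements unchanged, so that $\eps^d_{ij}=h_{ij}$ for these. The
other elements are multiplied by $e^{\pm2i\phi_f}$. Hence, for all $i,j$,
\be
|\eps^d_{ij}|^2\le h_{ij}^2+4(1+h_{ij})\phi_d^2,\qquad |\eps^u_{ij}|\le g+2\phi_u .
\label{qb}
\ee
The masses and the mixing enter $\eps^d$ in quadrature, which leaves enough room for $V_{cb}$.

Take $a$ from (\ref{opt}) and the parameters in the region (\ref{win}). Then $0.9999<N\le1$,
$|\hat w_i|\le\sqrt2$ and $\phi\le0.901\,r$. From (\ref{hat}) and (\ref{vec}),
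\be
0.67\le\hat s_{1,2}\le1.281,\quad 0.976\le-\hat s_3\le1.001,\quad
|\hat c_i|\le1.142,\quad |\hat d_i|,|\hat u_i|\le\sqrt3 .
\label{comp}
\ee
We choose $C=1/(1+r_s)$ and $\phi_d=\min(\phi,\,0.46\,r)$, so that $\phi_u\le0.441\,r$. Now
$|h_{ij}|\le r_s|\hat s_i\hat s_j-1|+3r_d$. This is at most $0.98\,r$ for the 1-3 and 2-3
elements and at most $0.32\,r$ for the others. For the latter (\ref{qb}) gives
\be
|\eps^d_{ij}|\le r\sqrt{0.32^2+1.02\cdot0.92^2}<0.99\,r .
\ee
For the up quarks we can take $g=0.095\,r$, so that $|\eps^u_{ij}|<0.98\,r$. Since
$\eps_*\ge r/\sqrt{1+r^2}>0.998\,r$, both quark matrices lie strictly inside the limit.

\subsection{Neutrinos}

It is known that a nearly singular $Y_M$ can produce large mixing \cite{dors,akh,derm}. We need
a stronger statement: {\it any non-singular $m_\nu$ can be obtained with symmetric $Y_D$ and
$Y_M$ arbitrarily close to $aa^T$.}

Let $U_e$ be the left rotation of $Y_e$. The required matrix is
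\be
m_\nu=U_eU_{PMNS}\,{\rm diag}(m_1,m_2,m_3)\,U_{PMNS}^TU_e^T,\qquad X\equiv m_\nu^{-1}.
\ee
The quadratic form $x^TXx$ is not identically zero, so it cannot vanish on an open set of real
vectors. We can therefore choose a real $a'$, as close to $a$ as we wish, with $a'^TXa'\ne0$.
For $\eta>0$ let
\be
Y_D=a'a'^T+\eta I,\qquad Y_M=\frac{Y_DXY_D}{a'^TXa'} .
\label{nu}
\ee
Both matrices are symmetric and invertible, and $Y_DY_M^{-1}Y_D^T=(a'^TXa')\,m_\nu$ exactly.
Both tend to $a'a'^T$ as $\eta\to0$. Since $aa^T$ has no zero elements, all $\eps^D_{ij}$ and
$\eps^M_{ij}$ can be made arbitrarily small.

Together with secs.~3.1, 4.1 and 4.2 this proves result 1.

\subsection{Hierarchical ansatz}

Let $a\propto(\lambda^2,\lambda,1)$ with $0.26\le\lambda\le\lambda_0$, where $\lambda_0=0.786$
is the point at which $p=1/2$. Now $\hat w=(1/\lambda,-\lambda,0)/\sqrt q$. Neutrinos are
covered by sec.~4.3.

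1). Charged leptons. Let $\tilde a=(a_1,a_2,-a_3)$ and define $\eps_0\in[r,1)$ by
\be
\frac{k\eps_0}{(1-\eps_0)^2}=\frac{r}{(1-r)^2}.
\ee
In the $(n,a)$ plane the matrix $aa^T-\eps_0\tilde a\tilde a^T$ has trace $1-\eps_0$ and
determinant $-k\eps_0$. Its eigenvalues there are $\sigma$ and $-r\sigma$, with
$\sigma=(1-\eps_0)/(1-r)\le1$. So
\be
Y_e=aa^T-\eps_0\tilde a\tilde a^T+\kappa\,ww^T,\qquad|\kappa|=r_e\sigma,
\ee
has the correct spectrum. The perturbations in the third row and column have modulus $\eps_0$,
and
\be
\eps_{11}=-\eps_0+\frac{\kappa}{\lambda^2q},\qquad \eps_{12}=-\eps_0-\frac{\kappa}{q},\qquad
\eps_{22}=-\eps_0+\frac{\lambda^2\kappa}{q}.
\ee
We fix the phase of $\kappa$ by ${\rm Re}\,\kappa=|\kappa|^2/(2\lambda^2q\eps_0)$, which is
possible because $r_e<2\lambda^2qr$. Then $|\eps_{11}|=\eps_0$, $|\eps_{22}|\le\eps_0$ and
\be
|\eps_{12}|^2\le\eps_+^2\equiv\eps_0^2+(1+\lambda^{-2})\,r_e^2/q^2 .
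\label{plus}
\ee

2). Quarks. We use (\ref{yq}) with $0.2\le\sin\theta_d\le0.21$, $\sin\theta_u\le0.09$ and
$r_d\le0.051\,r_s$. Let $L=\lambda^2+\lambda^{-2}$. We claim that
\be
-1.24\,r_s\le E_{ij}\le Lr_s .
\label{range}
\ee
By completeness, $E_{ij}=(r_s-r_d)\hat s_i\hat s_j-r_d$ for $i\ne j$. Also
$0\le\hat s_1\le\hat s_2$ and $0\le-\hat s_2\hat s_3\le1+0.21\lambda/\sqrt p<1.24$. This gives
the left inequality.

The matrix $E$ is positive semidefinite, so the right inequality needs to be checked only on
the diagonal. For $E_{22}$ and $E_{33}$ it follows from (\ref{hat}). For the remaining element
\be
\lambda^2E_{11}/r_s\le(1-0.2/\lambda)^2+0.051(L+1)<1 .
\ee
The last step is equivalent to $0.091/\lambda+0.051(\lambda+\lambda^3)<0.4$. The left side is
convex, and the inequality holds at both ends of the interval. This proves (\ref{range}).

Choosing $C=2/[2+r_s(L-1.24)]$, we can use in (\ref{qb})
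\be
|h_{ij}|\le h=\frac{r_s(L+1.24)}{2+r_s(L-1.24)},\qquad
g=\frac{r_c}{q}\left(\sqrt p+\frac{0.09}{\lambda}\right)^2+\frac{r_u}{a_1^2}.
\ee
Then $\phi$ can be divided into $\phi_u$ and $\phi_d$ with all perturbations at most $\eps_+$
if $h,g\le\eps_+$ and
\be
2\phi\le G\equiv\sqrt{\frac{\eps_+^2-h^2}{1+h}}+\eps_+-g .
\label{room}
\ee
Table~\ref{tab} shows that these conditions are met, which proves result 2. At
$\lambda=\lambda_0$ the original one-parameter ansatz comes within $0.3\%$ of the optimum
(\ref{main}).

\begin{table}[t]
\caption{Bounds on $\eps_{min}$ for $a\propto(\lambda^2,\lambda,1)$ and the check of
(\ref{room}). The lower bounds follow from (\ref{lb1}) in the first two rows, from (\ref{lb2})
in the third and from sec.~3.1 in the last. Lower bounds and $G$ are rounded down; $\eps_+$,
$h$, $g$ and $2\phi$ are rounded up.}
\label{tab}
\begin{center}
\begin{tabular}{cccccccc}
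\hline
$\lambda$ & $k$ & lower bound & upper bound $\eps_+$ & $h$ & $g$ & $2\phi$ & $G$\\
\hline
0.26 & 0.25112 & 0.1765 & 0.1794 & 0.135 & 0.096 & 0.169 & 0.194\\
0.30 & 0.32542 & 0.1468 & 0.1486 & 0.107 & 0.066 & 0.148 & 0.180\\
0.50 & 0.72562 & 0.0768 & 0.0780 & 0.051 & 0.018 & 0.099 & 0.117\\
$\lambda_0$ & 1 & 0.0587 & 0.0589 & 0.033 & 0.006 & 0.085 & 0.100\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Universality at the three percent level}

The limit (\ref{main}) can be passed if $Y_0$ already contains a part of the second generation
mass. Let $a=(1,1,\sqrt2)/2$, so that $\hat n=(1,1,-1)$ and $\hat w=\sqrt2\,(1,-1,0)$, and take
\be
Y_0=aa^T+ir_0\,nn^T,\qquad r_0=0.028 .
\ee
Since $|(Y_0)_{ij}|\ge a_ia_j$, it is enough to bound $D^f_{ij}=(Y_f-Y_0)_{ij}/(a_ia_j)$. Let
$R(\phi)$ be the real rotation in the $(n,a)$ plane. With the vectors (\ref{vec}) we set
\be
\begin{array}{l}
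Y_e=aa^T+ir\,nn^T+r_e\,ww^T,\\[2pt]
Y_d=R(\phi_d)\,(aa^T+ir_s\,sn^T+ir_d\,dw^T),\\[2pt]
Y_u=R(-\phi_u)\,(aa^T+ir_c\,cn^T+ir_u\,uw^T),
\end{array}
\ee
where now $\phi_d=0.0245$ and $\phi_u=\vartheta-\phi_d<0.0177$. These are singular value
decompositions, so the masses are exact, and $V$ again has the form (\ref{fx}).

The hatted components of the rotated vector $a$ differ from 1 by at most $\phi_f+\phi_f^2/2$.
Those of the rotated $s$ and $c$ differ from $\hat n_i$ by at most
\be
1-\cos\theta_f\cos\phi_f+\phi_f+\sqrt2\sin\theta_f,\qquad f=d,u,
\ee
which is below $0.345$ for $s$ and below $0.15$ for $c$. In the down sector all vectors are
real, so that
\be
|{\rm Re}\,D^d_{ij}|<0.0249,\qquad
|{\rm Im}\,D^d_{ij}|\le r_0-r_s+0.345\,r_s+\sqrt6\,r_d<0.0181 ,
\ee
and $|D^d_{ij}|<0.0309$. For the other two sectors
\begin{eqnarray}
|D^u_{ij}|&\le&\sqrt{0.0179^2+(r_0-r_c)^2}+0.15\,r_c+\sqrt6\,r_u<0.0309,\nonumber\\
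|D^e_{ij}|&\le&\sqrt{(r-r_0)^2+4r_e^2}<0.0309 .
\end{eqnarray}
For the neutrino matrices (\ref{nu}), $|D^f_{ij}|$ is arbitrarily close to $r_0$. All five
matrices are thus within $0.031$ of $Y_0$, which completes the proof of result 3.

\subsection{Universality with screening}

The matrices (\ref{nu}) are strongly correlated, as were the neutrino perturbations in
\cite{dors}. Screening \cite{scre} supplies a correlation of just this form. In the double
seesaw \cite{dss} the RH neutrinos have a Dirac mass matrix $M_D$ with heavy singlets of
Majorana mass $M_S$. If $M_D\propto Y_D$, with $Y_D$ symmetric, then
\be
m_\nu\propto M_S,\qquad Y_M\propto Y_DM_S^{-1}Y_D\propto Y_DXY_D .
\label{scr}
\ee
In this case $m_\nu$ does not depend on the perturbations in $Y_D$. The singlet matrix $M_S$ is
not required to be universal.

Let us impose $Y_D=Y_u$ on the optimal solution of secs.~4.1 and 4.2, with the values
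(\ref{ref}). By (\ref{ye}), $(w,n,a)$ is the flavor basis $(e,\mu,\tau)$, in which
$X_{\alpha\beta}=\sum_iU^*_{\alpha i}U^*_{\beta i}/m_i$. We show that $Y_M$ in (\ref{scr}) is
automatically within $\eps_*$ of $Y_0$ if
\be
|X_{\mu\tau}|\le2|X_{\tau\tau}|,\qquad|X_{e\tau}|\le4|X_{\tau\tau}|,\qquad
\|X\|\le15|X_{\tau\tau}| .
\label{cond}
\ee

Put $X'=P(-\phi_u)XP(-\phi_u)$ and $X'_{xy}=x^TX'y$. Here $|B|\le\phi_u=\phi-0.46\,r<0.0151$. In
units of $|X_{\tau\tau}|$, eqs.~(\ref{P}) and (\ref{cond}) give
\be
|X'_{aa}|\ge1-4|B|-16B^2>0.93,\quad|X'_{na}|\le2+16|B|,\quad|X'_{wa}|\le4+15|B| .
\ee
With $\sin\theta_u\le0.09$ it follows that $|X'_{ca}/X'_{aa}|<2.83$. For any unit vectors
$|X'_{xy}/X'_{aa}|<16.2$. Setting $r_a=1$, we can normalize $Y_M$ as
\be
Y_M=P(-\phi_u)\Bigg[\sum_{x,y=u,c,a}r_xr_y\frac{X'_{xy}}{X'_{aa}}\,xy^T\Bigg]P(-\phi_u).
\ee
The term $x=y=a$ in the brackets is $aa^T$. Using (\ref{comp}) for the others we find
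\be
|\eps^M_{ij}|\le2\phi_u+2\cdot2.83\cdot1.142\,r_c
+16.2\left[2\sqrt3\,r_u+(1.142\,r_c+\sqrt3\,r_u)^2\right]<0.055<\eps_* .
\ee

For the normal ordering, $m_1X_{\alpha\beta}\to U^*_{\alpha1}U^*_{\beta1}$ as $m_1\to0$. So
(\ref{cond}) holds for all sufficiently small $m_1$ if $|U_{\tau1}|^2>1/15$ and
$|U_{e1}|^2\ge2/3$. In the standard parametrization
$|U_{\tau1}|\ge s_{12}s_{23}-c_{12}c_{23}s_{13}$. Both inequalities are therefore satisfied, for
all CP phases, when $0.30\le s_{12}^2\le0.315$, $s_{23}^2\ge0.43$ and $s_{13}\le0.15$. This
proves result 4.

\section{Conclusions}

The questions of sec.~1 have the following answers.

- All five Yukawa matrices can agree with one matrix of rank one, element by element, to
$5.88\%$ and no better. This limit depends only on the charged lepton masses. The large lepton
mixing does not restrict it.

- A hierarchical universal matrix with $\lambda\le0.3$ needs perturbations above $14\%$. A
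universal matrix of rank two allows $3.1\%$, and no common matrix allows $2.75\%$.

- Singular matrices and screening can operate together. With $Y_D=Y_u$ and a normal hierarchy,
screening itself generates a universal RH neutrino matrix within the rank-one limit.

These results establish what the data permit. The perturbations were constructed from the
observed parameters, and their dynamical origin remains open, as does the exact minimum inside
the interval (\ref{gen}).

\end{document}
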